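\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nointegrals]{wasysym}
\usepackage{enumitem}
\usepackage{hyperref}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}
  {1ex \@plus1ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bc}{\mathbf{c}}
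\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Pattern formation and film rupture: a short proof]{A short proof of pattern formation and film rupture in a two-dimensional thermocapillary thin-film model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohmer, Hilder and Jansen showed that the thermocapillary thin-film equation in two dimensions has global curves of stationary square and hexagonal patterns. These curves keep their nodal structure, are not closed loops, and approach film rupture provided that the Marangoni number stays bounded. We give a short proof of this theorem, which covers both lattices and both halves of each curve at once. It rests on one integral identity for the gradient of a solution on a right triangle. The resulting monotonicity also bounds the Marangoni number, so that film rupture holds without any assumption.
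\end{abstract}

\maketitle

\section{Introduction}

A liquid film on a heated plate can lose its flat shape because surface tension depends on temperature. This mechanism explains the cells seen by B\'enard \cite{Ben00,Pea58}, and it can also thin the film until it ruptures \cite{Van97}. A long-wave model for the height $h$ of the film is
\begin{equation}\label{eq:film}
\partial_t h+\nabla\cdot\Bigl(h^3(\nabla\Delta h-g\nabla h)+M\frac{h^2}{(1+h)^2}\nabla h\Bigr)=0,\qquad t>0,\quad \bx=(x,y)\in\R^2,
\end{equation}
where $g>0$ measures gravity and $M$ is the Marangoni number.

In one dimension, Bruell, Hilder and Jansen \cite{BHJ24} followed the periodic steady states of \eqref{eq:film} from the flat film up to rupture. B\"ohmer, Hilder and Jansen \cite{BHJ25} then constructed global curves of square and hexagonal patterns in two dimensions. They obtained film rupture under the hypothesis that $M$ is bounded along the curve. The purpose of this paper is to prove their theorem by a shorter argument, which also makes the hypothesis unnecessary.

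\subsection{Main results of the paper}

For each wave number $k_0>0$ and each of the two lattices, Theorems \ref{thm:local} and \ref{thm:main} show that
\begin{itemize}
\item a global curve of patterns with fixed period and mass leaves the flat film at $M=4g+4k_0^2$, through a subcritical pitchfork for squares and transcritically for hexagons;
\item the patterns are strictly monotone on a triangle, so their extrema never move and the curve is not a closed loop;
\item the Marangoni number is bounded along the curve, and the minimal height tends to zero at both ends.
\end{itemize}
As in \cite{BHJ25}, the curve is supplied by the abstract theory of analytic bifurcation, which says nothing about the shape of the solutions or about rupture. The simplification lies in the analysis of the curve.

\paragraph{Nodal property}
In \cite{BHJ25}, monotonicity comes from a theorem on bifurcation in cones. Its hypotheses are checked through remainder estimates in all Sobolev spaces, a pointwise study of second derivatives at the boundary of a subdomain, a classification of the kernel elements in the cone, and a separate openness argument. This is carried out for squares, and a different cone is proposed for hexagons.

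None of these steps is needed here. In both lattices, a pattern is determined by its values on a right triangle. If the legs are parallel to the axes, the componentwise negative part of the gradient is a valid test function for the differentiated equation. Hence it vanishes as soon as its support is small. Positivity of the gradient therefore persists under mere $\Ls^2$-convergence. Applied to the gradient divided by the curve parameter, this one observation handles the start of the curve and its continuation together.

\paragraph{Film rupture}
A monotone film of mean height one has height at most $4$ on a quarter of the triangle. There, a derivative of $h$ is a positive solution of a Schr\"odinger equation with potential at least $M/100-g$, and this bounds $M$. Rupture is then the only way in which the curve can leave every compact set.

\subsection{Related results}

To our knowledge, \cite{BHJ25} contains the only earlier proof of the two-dimensional theorem. We take from it the second-order formulation, the function spaces, and the plan of combining analytic continuation with monotonicity. The abstract theory is due to Crandall and Rabinowitz \cite{CR71}, Dancer \cite{Dan73}, and Buffoni and Toland \cite{BT03}; the version used in \cite{BHJ25} is that of \cite{CSV16}. Nodal properties along branches of symmetric solutions go back to Healey and Kielh\"ofer \cite{HK91}; see \cite{Kie97} for the Cahn--Hilliard equation.

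Two ideas from elsewhere enter our argument. Rohleder \cite{Roh21} studied gradients of Neumann eigenfunctions through a weak formulation on tangential vector fields. He used that this class is stable under componentwise absolute values on the lip domains of Atar and Burdzy \cite{AB04}, which include right triangles. Continuation by a maximum principle on sets of small measure is familiar from the work of Berestycki and Nirenberg on moving planes \cite{BN91}. Our contribution is to combine these ideas along the bifurcation curve and to deduce the bound on $M$, for which we use a classical Sturm-type comparison.

\subsection{Outline of the paper}

Section \ref{sec:setup} fixes the setting, and Section \ref{sec:local} treats the local bifurcation. The main theorem is stated and proved in Section \ref{sec:global}. Section \ref{sec:discussion}, which the proof does not use, adds the existence of a limiting ruptured film.

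\section{Stationary problem and setup}\label{sec:setup}

\subsection{$\Omega$-periodicity and $\Omega$-symmetry}

Fix $k_0>0$. Let $\Gamma$ be the lattice generated by $(k_0,0)$ and $(0,k_0)$ in the square case, and by $(k_0,0)$ and $\frac{k_0}{2}(-1,\sqrt3)$ in the hexagonal case. We consider real functions that have a Fourier series on $\Gamma$ and are invariant under the dihedral group $D_4$ or $D_6$, respectively. We call them \emph{symmetric}. Their period cell $\Omega\in\{\square,\hexagon\}$ is centred at the origin, and $\mean{\cdot}$ denotes the mean over $\Omega$. Up to boundaries, $\Omega$ is tiled by the images under the dihedral group of the right triangle
\[
T=\{(x,y):-\ell<y<mx<0\},\qquad
(m,\ell)=\begin{cases}(1,\ \pi/k_0)&\text{if }\Omega=\square,\\ (\sqrt3,\ 2\pi/(\sqrt3k_0))&\text{if }\Omega=\hexagon.\end{cases}
\]
Its hypotenuse joins the corner $\bc=(-\ell/m,-\ell)$ of $\Omega$ to the origin.

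Inequalities between vectors are meant componentwise. The proof uses three properties of $T$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Symmetric functions are even across each side of $T$.
\item\label{T2} Each side has a unit tangent $\tau\geq0$, and $\tau>0$ on the hypotenuse.
\item\label{T3} The function $\xi=\sum_{\bk\in\Gamma,\,|\bk|=k_0}\ee^{\ii\bk\cdot\bx}$ satisfies $\nabla\xi>0$ in $T$.
\end{enumerate}
Property \ref{T1} holds because $x=0$, $y=mx$ and $y=0$ are mirror lines and $(0,2\ell)$ is a period. Property \ref{T2} is evident, and so is \ref{T3} for squares, where $\xi=2\cos k_0x+2\cos k_0y$. For hexagons, put $a=-k_0x/2\in(0,\pi/3)$ and $b=-\sqrt3k_0y/2\in(0,\pi)$. Then $\xi=2\cos2a+4\cos a\cos b$ and
\[
\nabla\xi=2k_0\bigl(\sin a\,(2\cos a+\cos b),\ \sqrt3\cos a\sin b\bigr)>0 .
\]

\subsection{Stationary solutions}

The flux in \eqref{eq:film} equals $h^3\nabla(\Delta h-gh+Mf(h))$, where
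\[
f(h)=\frac1{1+h}+\log\frac h{1+h},\qquad f'(h)=\frac1{h(1+h)^2}.
\]
Note that $f$ is negative and increasing, and that $f'$ is decreasing. A positive periodic function $h=1+v$ with $\mean v=0$ is a steady state exactly when $\Delta h-gh+Mf(h)$ is constant, that is, when
\begin{equation}\label{eq:stat}
(g-\Delta)v=MN(v),\qquad N(v)=f(1+v)-\mean{f(1+v)}.
\end{equation}
Set
\[
\X=\{v\in\Hs^2_\per(\Omega): v\text{ symmetric},\ \mean v=0\},\qquad \U=\{v\in\X: v>-1\}.
\]
By a \emph{solution} we mean a zero in $\U\times\R$ of
\[
F(v,M)=v-M(g-\Delta)^{-1}N(v).
\]

In two dimensions, $\Hs^2_\per$ is a Banach algebra embedded in $\mathrm C^0\cap\mathrm W^{1,4}$. Hence $N\colon\U\to\X$ is real-analytic, and it is bounded on each of the closed sets
\[
U_j=\{v\in\X:\|v\|_\X\leq j,\ 1+v\geq1/j\}.
\]
The operator $(g-\Delta)^{-1}$ gains two derivatives and is thus compact on $\X$. It follows that $\partial_vF$ is everywhere Fredholm of index zero, and that the solutions in $U_j\times[-j,j]$ form a compact set. Moreover, solutions are smooth by bootstrapping, and they satisfy
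\begin{equation}\label{eq:est}
\|v\|_\X\leq C|M|\,\|f(1+v)\|_{\Ls^2(\Omega)} .
\end{equation}
Here and below, $C$ depends only on $g$ and $\Omega$.

\section{Local bifurcation theory}\label{sec:local}

\begin{theorem}[Local bifurcation]\label{thm:local}
Let $M_0=4(g+k_0^2)$. Near $(0,M_0)$, the solutions with $v\neq0$ are the points with $s\neq0$ of an analytic curve $(v(s),M(s))$, $|s|<\varepsilon$, where $v(s)=s\xi+\Ocal(s^2)$ in $\X$ and
\[
\frac{M(s)}{M_0}=\begin{cases}1-\dfrac{104g+203k_0^2}{12k_0^2}\,s^2+\Ocal(|s|^3)&\text{if }\Omega=\square,\\[2mm] 1+2s+\Ocal(s^2)&\text{if }\Omega=\hexagon.\end{cases}
\]
The bifurcation is a subcritical pitchfork for squares and transcritical for hexagons.
\end{theorem}

\begin{proof}
The operator $\partial_vF(0,M_0)$ multiplies the Fourier mode $\bk$ by $(|\bk|^2-k_0^2)/(g+|\bk|^2)$. The modes with $|\bk|=k_0$ form one orbit of the dihedral group. So the kernel is spanned by $\xi$ and the range is $\xi^\perp$, which does not contain $\partial_M\partial_vF(0,M_0)\xi=-\xi/M_0$. These are the hypotheses of the analytic Crandall--Rabinowitz theorem \cite[Thm.~8.3.1]{BT03}, which yields the curve. We parametrise it by $s=\mean{v\xi}/\mean{\xi^2}$ and write $v(s)=s\xi+s^2\eta+\Ocal(|s|^3)$.

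Since $4f(1+v)=4f(1)+v-v^2+\frac{11}{12}v^3+\Ocal(v^4)$, testing \eqref{eq:stat} with $\xi$ gives
\[
\frac{M_0}{M(s)}=1-\frac{\mean{\xi^3}}{\mean{\xi^2}}\,s+\frac{11\mean{\xi^4}-24\mean{\xi^2\eta}}{12\mean{\xi^2}}\,s^2+\Ocal(|s|^3).
\]
For hexagons, $\mean{\xi^2}=6$ and $\mean{\xi^3}=12$, which proves the claim. For squares, $\mean{\xi^2}=4$, $\mean{\xi^3}=0$ and $\mean{\xi^4}=36$. The terms of order $s^2$ in \eqref{eq:stat} then read
\[
(\Delta+k_0^2)\eta=(g+k_0^2)(\xi^2-4),\qquad \xi^2-4=2\cos2k_0x+2\cos2k_0y+8\cos k_0x\cos k_0y .
\]
Thus $\mean{\xi^2\eta}=-(\frac43+16)(g+k_0^2)/k_0^2$, and the expansion follows. Translation by $(\pi/k_0,\pi/k_0)$ preserves the square problem and reverses $\xi$, so $M(s)$ is even in this case.
\end{proof}

\begin{remark}
This is \cite[Thms.~3.2 and 3.3]{BHJ25}, where $\xi$ is normalised in $\X$. With that normalisation, the hexagonal coefficients agree. For squares we obtain
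\[
\ddot M(0)=-\frac{(g+k_0^2)(104g+203k_0^2)}{24\pi^2(1+k_0^2+k_0^4)}.
\]
The expansion printed there has $104$ in place of $104g$ and omits the Taylor factor $\frac12$. Neither affects the sign.
\end{remark}

\section{Global bifurcation theory}\label{sec:global}

\begin{theorem}[Main theorem]\label{thm:main}
Let $g,k_0>0$ and $\Omega\in\{\square,\hexagon\}$. The curve of Theorem \ref{thm:local} extends to a continuous curve $\R\ni s\mapsto(v(s),M(s))\in\U\times\R$ of smooth solutions with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{nodal} For $s\neq0$ we have $\nabla v(s)/s>0$ in $T$. In particular, the curve never returns to the trivial branch and is not a closed loop. For $s>0$, the maximum of $v(s)$ on $\overline\Omega$ is attained only at the centre, and the minimum only at the corners. For $s<0$, the roles are exchanged.
\item\label{bound} For all $s$ we have $0<M(s)\leq100(g+\lambda)$, where $\lambda$ is the first Dirichlet eigenvalue of the disc inscribed in $\frac12T$.
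\item\label{rupture} As $s\to\pm\infty$, we have $\min_{\overline\Omega}v(s)\to-1$ and $\dist(v(s),\partial\U)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the global results of \cite[Sec.~4]{BHJ25}. Theorem 4.1 there asserts that the curve blows up, approaches $\partial\U\times\R$ along a subsequence, or is a closed loop. By \ref{rupture}, the second alternative always occurs, and no subsequence is needed. This also covers the refined alternatives of their Proposition 4.7, whose estimate follows from \eqref{eq:est}. Their Proposition 4.8 is \ref{rupture} along a subsequence, with the boundedness of $M$ as a hypothesis.

Their Proposition 4.5 and Remark 4.6 follow from \ref{nodal}. For squares, their subdomain of monotonicity consists of $T$ and its reflection in the hypotenuse. For hexagons, the rotation by $\pi/3$ takes their subdomain to $T$, and their two directions of monotonicity to $(1,\sqrt3)$ and $(0,1)$.
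\end{remark}

\subsection{Existence of a global bifurcation branch}\label{sec:existence}

We use the following part of \cite[Thm.~9.1.1]{BT03}, for maps defined on the whole space.

\begin{theorem}[Dancer, Buffoni--Toland]\label{thm:BT}
Let $X$ be a real Banach space, and let $G\colon X\times\R\to X$, $(u,M)\mapsto G(u,M)$, be real-analytic with $G(0,\cdot)=0$. Suppose that $\partial_uG$ is Fredholm of index zero on $G^{-1}(0)$, and that closed bounded subsets of $G^{-1}(0)$ are compact. Suppose also that the kernel of $\partial_uG(0,M_0)$ is spanned by some $\xi\neq0$, that $\partial_M\partial_uG(0,M_0)\xi$ is not in its range, and that $M$ is not constant on the resulting local curve. Then each half of the local curve extends to a continuous curve $z\colon[0,\infty)\to G^{-1}(0)$ with $z(0)=(0,M_0)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{BTa} the parameters $s$ for which $\partial_uG(z(s))$ is not invertible have no accumulation point;
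\item\label{BTb} if $z(s_1)=z(s_2)$ with $0<s_1<s_2$ and $\partial_uG$ is invertible at this point, then $z(s)=z(0)$ for some $s\in[s_1,s_2]$;
\item\label{BTc} $\|z(s)\|\to\infty$ as $s\to\infty$, unless $z(s)=z(0)$ for some $s>0$.
\end{enumerate}
\end{theorem}

In \cite{BT03}, the return to $z(0)$ in \ref{BTb} and \ref{BTc} is stated in a stronger form: $z$ is periodic, and in \ref{BTb} the difference $s_2-s_1$ is a multiple of the period. The weaker form above is unaffected by a change of parameter.

The map $\Psi(u)=\ee^u/\mean{\ee^u}-1$ is an analytic diffeomorphism from $\X$ onto $\U$, with inverse $v\mapsto\log(1+v)-\mean{\log(1+v)}$ and $\Psi'(0)=\Id$. A subset of $\X$ is bounded exactly when its image lies in some $U_j$. By Sections \ref{sec:setup} and \ref{sec:local}, Theorem \ref{thm:BT} therefore applies to $G(u,M)=F(\Psi(u),M)$.

Mapping the two halves back by $\Psi$, we obtain a continuous curve of solutions $(v(s),M(s))$, $s\in\R$, which we parametrise near $s=0$ as in Theorem \ref{thm:local}. Each half satisfies \ref{BTa} and \ref{BTb} with $\partial_vF$ in place of $\partial_uG$. By \ref{BTc}, each half either returns to $(0,M_0)$ or eventually stays outside any given set $U_j\times[-j,j]$.

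\subsection{Behaviour of the global bifurcation branch}

Let $(v,M)$ be a solution and let $W$ be a real multiple of $\nabla v$. Differentiating \eqref{eq:stat} removes the nonlocal term and gives
\begin{equation}\label{eq:W}
-\Delta W+gW=qW\quad\text{in }\R^2,\qquad q=Mf'(1+v).
\end{equation}
We write $W^-=(\max\{-W_1,0\},\max\{-W_2,0\})$ and $E=\{\bx\in T:W^-(\bx)\neq0\}$.

\begin{lemma}\label{lem:key}
There is a constant $\kappa>0$, depending only on $g$ and $T$, such that the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{small} If $\|q\|_\infty|E|^{1/2}<\kappa$, then $W\geq0$ in $T$.
\item\label{strict} If $W\geq0$ in $T$ and $W\not\equiv0$, then $W>0$ in $T$, and $\tau\cdot W>0$ on each open side of $T$.
\item\label{value} If $W>0$ in $T$, then $q=g+k_0^2$ at some point of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vector field on $\overline T$ \emph{tangential} if it is parallel to $\tau$ on each side. If $u$ is smooth and symmetric, then its normal derivative $\partial_nu$ vanishes on the sides by \ref{T1}, so $\nabla u$ is tangential. For every tangential Lipschitz field $\Phi$,
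\begin{equation}\label{eq:green}
\int_T\nabla^2u:\nabla\Phi=-\int_T\Delta\nabla u\cdot\Phi,
\end{equation}
because the boundary integrand in Green's formula is $(\Phi\cdot\tau)\,\partial_\tau\partial_nu=0$.

\ref{small} On each side, $W=t\tau$ with a scalar function $t$. Since $\tau\geq0$, we have $W^-=\max\{-t,0\}\,\tau$ there, so $W^-$ is tangential. We may thus test \eqref{eq:W} with $W^-$. By \eqref{eq:green}, H\"older's inequality and the embedding $\Hs^1(T)\subset\Ls^4(T)$,
\[
\int_T|\nabla W^-|^2+g|W^-|^2=\int_Eq|W^-|^2\leq C\|q\|_\infty|E|^{1/2}\,\|W^-\|_{\Hs^1(T)}^2 .
\]
With $\kappa=\min\{1,g\}/C$, this forces $W^-=0$.

\ref{strict} By the strong maximum principle, a nonnegative solution of the scalar equation $-\Delta w+gw=qw$ on a connected open set is positive or identically zero. Suppose that one component of $W$ vanishes in $T$. Then the other depends on one variable only, since $W$ is a gradient. It also vanishes on the hypotenuse, where $W=t\tau$ with $\tau>0$. Every horizontal or vertical line through $T$ meets the hypotenuse, so $W\equiv0$, contrary to assumption. Hence $W>0$ in $T$. Finally, for the tangent $\tau$ of a given side, $\tau\cdot W$ is positive in $T$ and even across that side. The same principle makes it positive on the open side.

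\ref{value} The left-hand side of \eqref{eq:green} is the same for $(u,\Phi)=(v,\nabla\xi)$ and for $(u,\Phi)=(\xi,\nabla v)$. Comparing the right-hand sides gives $\int_T(q-g-k_0^2)\,W\cdot\nabla\xi=0$. By \ref{T3}, the weight $W\cdot\nabla\xi$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{nodal}]
Put $W(s)=\nabla v(s)/s$ for $s\neq0$, and $W(0)=\nabla\xi$. By Theorem \ref{thm:local}, $W$ is continuous from $\R$ to $\Ls^2(T)$. The potential $q(s)=M(s)f'(1+v(s))$ is continuous from $\R$ to $\mathrm C^0(\overline T)$. The set
\[
I=\{s\in\R: W(s)>0\text{ in }T\}
\]
contains $0$ by \ref{T3}. We show that $I=\R$.

\smallskip\noindent\textbf{Step 1:} $I$ is open. Let $s_0\in I$. As $s\to s_0$, the field $W(s)$ converges in measure to the positive field $W(s_0)$. So the measure of $\{W(s)^-\neq0\}$ tends to zero, while $q(s)$ stays bounded. For $s$ near $s_0$, parts \ref{small} and \ref{strict} of Lemma \ref{lem:key} give $s\in I$.

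\smallskip\noindent\textbf{Step 2:} $I$ has no first gap. Suppose that $[0,s_0)\subset I$ and $s_0\notin I$ for some $s_0>0$; negative parameters are treated in the same way. Then $W(s_0)\geq0$, so $v(s_0)=0$ by Lemma \ref{lem:key}\,\ref{strict}. Hence $q(s)\to M(s_0)/4$ uniformly as $s\uparrow s_0$, and Lemma \ref{lem:key}\,\ref{value} gives $M(s_0)=M_0$.

By Theorem \ref{thm:local}, for $s$ slightly below $s_0$ we now have
\[
(v(s),M(s))=(v(\sigma),M(\sigma)),\qquad\text{where }\sigma=\mean{v(s)\xi}/\mean{\xi^2}\to0\text{ as }s\uparrow s_0 .
\]
Both $s$ and $\sigma$ lie in $I\setminus\{0\}$, so they have the same sign, and $0<\sigma<s$. By \ref{BTa}, we can choose $s$ so that $\partial_vF$ is invertible at this point. Then \ref{BTb} shows that $v$ vanishes at some parameter in $[\sigma,s]$. This is impossible, since $[\sigma,s]\subset I\setminus\{0\}$. Thus $I=\R$.

\smallskip
For $s\neq0$, Lemma \ref{lem:key}\,\ref{strict} shows that $v(s)/s$ increases strictly along the segments from $\bc$ to any other point of $\overline T$, and from any point of $\overline T\setminus\{0\}$ to $0$. By symmetry, this locates the extrema.
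\end{proof}

\subsection{Film rupture}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{bound}]
By continuity and $M_0>0$, it suffices to consider $s\neq0$. Then $M=M(s)>0$ by Lemma \ref{lem:key}\,\ref{value}. Let $h=1+v(s)$, and let $\bp=\bc/2$ be the midpoint of the hypotenuse. The triangles $\frac12T$ and $\bp+\frac12T$ are contained in $T$, and each has a quarter of its area. The points of the first are $\geq\bp$, and those of the second are $\leq\bp$.

By \ref{nodal}, we have $h\geq h(\bp)$ on one of these triangles and $h\leq h(\bp)$ on the other. Since $h$ is positive and has mean one on $T$, the first inequality gives $h(\bp)\leq4$. So $q\geq Mf'(4)=M/100$ on the disc $B$ inscribed in the other triangle. Let $\varphi>0$ be the first Dirichlet eigenfunction of $B$, and let $w=\partial_xv(s)/s>0$. By \eqref{eq:W},
\[
\Bigl(\frac M{100}-g-\lambda\Bigr)\int_Bw\varphi\leq\int_B(q-g-\lambda)w\varphi=\int_B(w\Delta\varphi-\varphi\Delta w)=\int_{\partial B}w\,\partial_n\varphi\leq0 .\qedhere
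\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{rupture}]
Let $\delta(s)=\min_{\overline\Omega}(1+v(s))$. Since $f$ is negative and increasing, \eqref{eq:est} and \ref{bound} give
\[
\|v(s)\|_\X\leq C|f(\delta(s))| .
\]
Hence, for each $\delta_0>0$, all points of the curve with $\delta(s)\geq\delta_0$ lie in a single set $U_j\times[-j,j]$. By \ref{nodal}, neither half of the curve returns to $(0,M_0)$, so both eventually stay outside this set; see Section \ref{sec:existence}. Thus $\delta(s)\to0$ as $s\to\pm\infty$. Finally, $v(s)/(1-\delta)$ lies in $\partial\U$, and its distance from $v(s)$ is at most $C\delta|f(\delta)|/(1-\delta)\to0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of the main theorem is complete. We end with a consequence and a comment on what is not covered.

\paragraph{Existence of a film-rupture solution}
Besides the bound on $M$, \cite[Sec.~6]{BHJ25} asks whether the curve accumulates at a ruptured steady state. Given Theorem \ref{thm:main}, this follows from an integration by parts known from Lions and Villani \cite{LV95}; related inequalities for thin films are found in \cite{Gru01}.

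\begin{proposition}
The curve of Theorem \ref{thm:main} is bounded in $\X\times\R$. Every sequence with $|s_j|\to\infty$ has a subsequence along which $M(s_j)\to M_\infty>0$ and $1+v(s_j)\to h_\infty$, weakly in $\Hs^2_\per$ and uniformly. The limit satisfies $\mean{h_\infty}=1$, $\min h_\infty=0$ and $\log h_\infty\in\Ls^2(\Omega)$, and $(h_\infty-1,M_\infty)$ solves \eqref{eq:stat} almost everywhere. On $\{h_\infty>0\}$, it is smooth and the flux in \eqref{eq:film} vanishes.
\end{proposition}

\begin{proof}
Write $\|u\|=\mean{|u|^2}^{1/2}$. For $h=1+v(s)$, let $A=\bigl\||\nabla h|^2/h\bigr\|$. By periodicity, $\|\nabla^2h\|=\|\Delta h\|$ and
\[
A^2=\bigl\langle h^{-1}\nabla\cdot(|\nabla h|^2\nabla h)\bigr\rangle\leq A\bigl(\|\Delta h\|+2\|\nabla^2h\|\bigr)=3A\|\Delta h\| .
\]
Testing \eqref{eq:stat} with $-\Delta h$ and using $f'(h)\leq1/h$, we find
\[
\|\Delta h\|^2\leq M\mean{f'(h)|\nabla h|^2}\leq MA\leq3M\|\Delta h\| .
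\]
So $\|\Delta h\|\leq3M$. Together with Theorem \ref{thm:main}\,\ref{bound}, this gives boundedness and a convergent subsequence $h_j=1+v(s_j)$. The limit has mean one and minimum zero. It is therefore not constant, and $3M_\infty\geq\|\Delta h_\infty\|>0$.

By \eqref{eq:stat}, the functions $f(h_j)-\mean{f(h_j)}$ are then bounded in $\Ls^2$. On a closed disc where $h_\infty>0$, the functions $f(h_j)$ are uniformly bounded. Hence the means $\mean{f(h_j)}$ are bounded, and $f(h_j)$ is bounded in $\Ls^2$. Fatou's lemma gives $h_\infty>0$ almost everywhere and $\log h_\infty\in\Ls^2$. Thus $f(h_j)\to f(h_\infty)$ almost everywhere and weakly in $\Ls^2$, and we can pass to the limit in \eqref{eq:stat}. Interior regularity and differentiation of \eqref{eq:stat} give the last assertion.
\end{proof}

\paragraph{Stability}
The stability analysis of small patterns and the numerical study in \cite{BHJ25} are independent of the global theorem, and we have not revisited them. Our argument does not decide the stability of large patterns.

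\end{document}
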